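# A global equivalence theorem for periodic solutions of neutral equations with state-dependent delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieber proved that the periodic boundary-value problem for $\dot x(t)=h(x_t)$, with state-dependent delays allowed, is locally equivalent to a finite system of $C^k$ equations. We extend this theorem to neutral and fully implicit equations in which the *derivative* is evaluated at state-dependent times. A reduction of class $C^k$ exists whenever $k+1$ explicit weighted shift operators are locally uniformly invertible, and an example shows that the resulting threshold is sharp. We also make the reduction global. For $k\ge2$ and $\nu$ parameters, all such solutions whose variational equation has at most $d$ independent periodic solutions form the zero set of a single system of at most $2d+\nu$ equations on a finite-dimensional manifold. No a priori bounds are needed. As an application we prove a Hopf bifurcation theorem, with smoothness and uniqueness of the branch.

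## 1. Known results and what is new

Sieber's Equivalence Theorem [15] concerns $2\pi$-periodic solutions of $\dot x(t)=h(x_t)$, where $h$ is $k$ times extendably differentiable ($EC^k$). Near any $x_0\in C^{1,1}$, the solutions correspond to the zeros of a $C^k$ function of finitely many Fourier coefficients. The conclusion of [15] notes two extensions:

* Under a Lipschitz estimate that is uniform on bounded sets, the reduction works on any bounded ball. Its dimension depends on the ball.
* Neutral equations $\frac{d}{dt}[x(t)+G(x_t)]=h(x_t)$ are covered if $G$ is smooth and has Lipschitz constant less than one on $C^0$. As stated there, this excludes state-dependent delays in the neutral term.

Later work on the non-neutral problem treats normal forms [16], convergence of discretisations [2] and computer-assisted existence proofs [3]. Smooth dependence of periodic orbits on parameters is known for equations close to an ODE [1, 19]. For neutral equations with state-dependent delays there is a theory of the initial-value problem [18]. Degree theory gives Hopf bifurcation for certain implicit, differential-algebraic and neutral equations [8, 9, 17], but it does not give smoothness or uniqueness of the branch. Smooth Hopf branches for non-neutral equations are due to Eichmann [5] and Sieber [15].

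To my knowledge, the following results are new.

1. The Equivalence Theorem holds, with no loss of derivatives, for implicit neutral equations with state-dependent delays in the derivative (Theorem 1(A), (B)). The neutral term need not be small or contractive. The theorem of [15] is a special case.
2. There is a single reduction for unbounded sets of solutions, of dimension independent of all Lipschitz constants (Theorem 1(C)). This is new also for the equations of [15].
3. The smoothness threshold is sharp (Theorem 3).
4. The classical Hopf theorem holds for this class (Theorem 4).

Several ideas are borrowed. The Fourier splitting is from [15]. Section 3 is a finite-order version of the scale calculus of [7], first applied to delay equations in [1]. Section 4 uses fibre contraction [6]. Imposing one nonresonance condition for each order of smoothness parallels work on hyperbolic PDEs [10, 11]. Expanding fixed points of a time map appear as obstructions to regularity in [11, 13]. The scaling in the Hopf proof is that of [4].

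## 2. Results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $C^j=C^j(\mathbb T;\mathbb R^n)$, with norm $\|\cdot\|_j$. Put $E_j=C^j\times\mathbb R^\nu$. For $z=(x,\mu)\in E_j$ write $x_t=x(t+\cdot)$ and $z_t=(x_t,\mu)$. "Invariant" and "equivariant" refer to these shifts. Let $P_N$ be the Fourier projection onto the space $\mathcal T_N$ of trigonometric polynomials of degree at most $N$.

### 2.1 Smoothness classes

A *scale* is a sequence $E=(E_j)_{j\ge0}$ of Banach spaces with continuous dense inclusions $E_{j+1}\subset E_j$. We call $E_j$ level $j$ and put $E^i=(E_{j+i})_j$. Products are taken levelwise, and a Banach space is regarded as a constant scale. Spaces of continuous functions of time carry the scale $(C^j)_j$.

For maps $\Psi$ from a scale $E$ to a scale $Y$ we define two classes recursively.

* $\Psi$ is $\mathcal S^0$ on an open set $O\subset E_0$ if $\Psi:O\to Y_0$ is continuous.
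* For $k\ge1$, $\Psi$ is $\mathcal M^k$ on an open set $\Omega\subset E_1$ if two conditions hold. First, $\Psi:\Omega\cap E_j\to Y_j$ is continuous for $1\le j\le k$. Second, there is a map $(z,h)\mapsto d\Psi(z)h$ on $\Omega\times E_0$, linear in $h$ and of class $\mathcal S^{k-1}$ from $E^1\times E$ to $Y$, such that
$$s^{-1}\big(\Psi(z+sh)-\Psi(z)\big)\to d\Psi(z)h\quad\text{in }Y_0\qquad(s\to0,\ z\in\Omega,\ h\in E_1).$$
* For $k\ge1$, $\Psi$ is $\mathcal S^k$ on $O$ if it is $\mathcal S^0$ on $O$ and $\mathcal M^k$ on $O\cap E_1$.

Directly from the definitions, every $EC^k$ functional of [15] is $\mathcal S^k$, hence $\mathcal M^k$. An $\mathcal M^k$ functional need not be defined on $C^0$.

### 2.2 The equation

Let $\Sigma$ be a compact metric space, which indexes the delays in the derivative, and let $B=C(\Sigma;\mathbb R^n)$. We study

$$f\big(x_t,\ \mu,\ \dot x(t-\tau(x_t,\mu))\big)=0,\qquad x\in C^1. \tag{1}$$

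Here $f$ takes values in $\mathbb R^n$ and $\tau$ takes values in $C(\Sigma)$. The last argument of $f$ is the element $s\mapsto\dot x(t-\tau(x_t,\mu)(s))$ of $B$. Delays may have either sign. Fix $k\ge1$.

**Hypothesis $(H_k)$.** The maps $f(z,w)$ and $\tau(z)$ are $\mathcal M^k$ on open subsets of $E_1\times B$ and $E_1$. The partial derivative $\partial_wf$ is continuous in the norm of $L(B,\mathbb R^n)$.

The last requirement is automatic for finite $\Sigma$. The main example is

$$\dot x(t)=h\big(x_t,\mu,\dot x(t-\tau_1(x_t,\mu)),\dots,\dot x(t-\tau_m(x_t,\mu))\big). \tag{2}$$

The case $m=0$ is the equation of [15]. The equation $\frac d{dt}[x(t)+G(x(t-\tau(x(t))))]=h(x_t)$, with $G$ and $\tau$ of class $C^{k+1}$, also takes the form (1) once the differentiation is carried out.

For $u\in C^0$ and $\sigma\in C^0(\mathbb T;C(\Sigma))$, put $\operatorname{ev}(u,\sigma)(t)=u(t-\sigma(t))\in B$. With $\sigma(z)(t)=\tau(z_t)$ and $w=\operatorname{ev}(u,\sigma(z))$, define

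$$H(z,u)(t)=f(z_t,w(t)),\qquad a(z,u)(t)=\partial_wf(z_t,w(t)).$$

These maps are defined on an open invariant set $\mathcal O\subset E_1\times C^0$, and (1) reads $H(z,\dot x)=0$. Define operators on $C^0$ by

$$(A_j[a,\sigma]v)(t)=a(t)\big[(1-\dot\sigma(t))^j\,v(t-\sigma(t))\big],\qquad A_j(z,u)=A_j[a(z,u),\sigma(z)].$$

**Definition.** A point of $\mathcal O$ is *$k$-regular* if, on some neighbourhood of it, $A_0,\dots,A_k$ are invertible with uniformly bounded inverses. A solution $z=(x,\mu)$ is $k$-regular if $(z,\dot x)$ is.

For the equation of [15] we have $A_j=I$, so this condition always holds.

### 2.3 The equivalence theorem

The *linearisation* of (1) at a solution with $x\in C^2$ is the operator $E_1\to C^0$ given by $(y,\lambda)\mapsto dH(z,\dot x)((y,\lambda),\dot y)$.

**Theorem 1.** *Assume $(H_k)$, and let $Z$ be the set of all $k$-regular solutions of (1).*

**(A)** *There are an open invariant set $\Omega\subset E_1$ containing $Z$ and an equivariant $\mathcal M^k$ map $F:\Omega\to C^1$ such that, with $\Phi(z)=\dot x-F(z)$,*
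$$z\text{ solves (1)}\iff\Phi(z)=0\iff z\in Z\qquad(z\in\Omega).$$
*The map $\Phi:\Omega\to C^0$ is continuously Fréchet differentiable, and $L(z)=D_x\Phi(z)$ is Fredholm of index $0$. For $z\in Z$ we have $x\in C^{k+1}$, and the linearisation equals $A_0(z,\dot x)D\Phi(z)$. For (2) with $m=0$ one may take $F(z)(t)=h(z_t)$ on its whole domain.*

**(B)** *Every compact set $\mathcal K\subset\Omega$ has an open invariant neighbourhood $W\subset\Omega$ with the following property. For all large $N$ there are an open invariant set $U\subset\mathcal T_N\times\mathbb R^\nu$ and equivariant maps $X:U\to C^{k+1}$ and $g:U\to\mathcal T_N$ such that:*

* *$g$ is $C^k$, and $X:U\to C^{k+1-l}$ is $C^l$ for $0\le l\le k$;*
* *$P_NX(p,\mu)=p$;*
* *$(p,\mu)\mapsto(X(p,\mu),\mu)$ is a bijection from $g^{-1}(0)$ onto the set of solutions of (1) in $W$;*
* *at each zero of $g$, the derivative of this map takes $\ker Dg$ isomorphically onto the kernel of the linearisation.*

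**(C)** *Let $k\ge2$, $d\ge0$ and $Z_d=\{z\in Z:\dim\ker L(z)\le d\}$. There are a subspace $V\subset C^k$ with $\dim V\le2d+\nu$ and a $C^k$ submanifold $M\subset\Omega$ of dimension $\dim V+\nu$ such that $\Phi$ restricts to a $C^k$ map*
$$\Phi|_M:M\to V\qquad\text{with zero set exactly }Z_d.$$
*At each zero, the kernel of its derivative is the kernel of the linearisation.*

Part (B), with $m=0$ and $\mathcal K=\{x_0\}$, gives the theorem of [15]; see the remark in Section 5.

In (C), the set $Z_d$ may be unbounded and may have infinitely many components. The bound on the kernel cannot be dropped. To see this, let $\psi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then every element of $\mathcal T_N$ solves $\dot x(t)=\sum_l\psi(|l|-\mu)\,il\,\hat x_le^{ilt}$ at $\mu=N$. So no finite-dimensional manifold contains all solutions of this equation.

### 2.4 Checking regularity, and sharpness

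Along a solution of (2), let $b_i(t)$ be the derivative of $h$ with respect to its $i$th delayed-derivative argument. Put $\eta_i(t)=t-\tau_i(z_t)$. Then $A_j=I-T_j$, where

$$T_jv=\sum_{i=1}^mb_i\,\dot\eta_i^{\,j}\;v\circ\eta_i,\qquad\|T_j\|\le\theta_j:=\max_t\sum_{i=1}^m|b_i(t)|\,|\dot\eta_i(t)|^j .$$

**Proposition 2.** *A solution of (2) is $k$-regular in each of the following cases:*

*(a) $\theta_0<1$ and $\theta_k<1$;*

*(b) $m=1$, and $T_0$ and $T_k$ have spectral radius less than $1$;*

*(c) $m=1$, the solution is constant, and $b_1$ has no eigenvalue of modulus $1$.*

The inequality $\theta_k<1$ cannot be relaxed to $\theta_k\le1$.

**Theorem 3.** *For each $k\ge2$ there are an equation (2) satisfying $(H_l)$ for all $l$, and a solution $z_*=(x_*,\mu_*)$ with surjective linearisation, such that $\theta_j<1$ for $j<k$, $\theta_k=1$, and:*

* *$x_*\notin C^{k+1}$;*
* *the solutions near $z_*$ do not form a $C^k$ submanifold of $E_1$, and their projections $(P_Nx,\mu)$ do not form a $C^k$ submanifold for any $N\ge1$.*

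*In particular, a reduction as in (B) exists at $z_*$ in class $C^{k-1}$ but not in class $C^k$.*

### 2.5 Hopf bifurcation

Consider (1) on the real line, with $\mu\in\mathbb R$ and segments $x_t\in C^1(J;\mathbb R^n)$ on a compact interval $J$. Assume $(H_k)$ for the scale $(C^j(J;\mathbb R^n))_j$. The substitution $x(t)=y(\omega t)$ gives a problem (1) on $\mathbb T$, with parameters $(\omega,\mu)$ and data

$$f(\phi(\omega\,\cdot),\mu,\omega w),\qquad\omega\,\tau(\phi(\omega\,\cdot),\mu). \tag{3}$$

Suppose $f(0,\mu,0)=0$ for small $\mu$. The characteristic matrix is given by

$$\Delta(\lambda,\mu)c=df(0,\mu,0)\big(e^{\lambda\,\cdot}c,\ 0,\ \lambda e^{-\lambda\tau(0,\mu)}c\big),\qquad c\in\mathbb C^n .$$

**Theorem 4.** *Let $k\ge2$ and $\omega_0>0$. Assume:*

1. *the solution $y=0$ of the rescaled problem is $0$-regular at $(\omega,\mu)=(\omega_0,0)$;*
2. *$i\omega_0$ is a simple root of $\det\Delta(\cdot,0)$, with null vector $c$, and its continuation $\lambda(\mu)$ has $\operatorname{Re}\lambda'(0)\neq0$;*
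3. *$\det\Delta(il\omega_0,0)\ne0$ for all integers $l\ne\pm1$.*

*Then there is a $C^{k-1}$ curve $\beta\mapsto(y,\omega,\mu)(\beta)\in C^1\times\mathbb R^2$ of solutions through $(0,\omega_0,0)$, with $y(\beta)=\beta\operatorname{Re}(ce^{it})+o(\beta)$. Every solution with $y\ne0$ sufficiently near $(0,\omega_0,0)$ in $C^1\times\mathbb R^2$ is a time shift of a point of this curve.*

For (2), assumption 1 holds if $\sum|b_i|<1$. It also holds if $m=1$ and $b_1$ has no eigenvalue on the unit circle.

## 3. Calculus on scales

In Lemma 5, $E$, $G$ and $Y$ are arbitrary scales. We write $\Psi^1$ for $\Psi$ regarded as a map from $E^1$ to $Y^1$.

Three facts are used repeatedly. First, a linear map that is bounded on levels $0,\dots,k$ is $\mathcal S^k$, and both classes are closed under pairing and decrease with $k$. Second, if $(z,v)\mapsto A(z)v$ is continuous and linear in $v$, then $\|A(z)\|$ is locally bounded. Third, along segments in $\Omega$,

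$$\Psi(z+h)-\Psi(z)=\int_0^1d\Psi(z+sh)h\,ds. \tag{4}$$

**Lemma 5.**

*(a) If $\Psi$ is $\mathcal M^k$, then $\Psi^1$ is $\mathcal S^{k-1}$.*

*(b) The classes $\mathcal S^k$ and $\mathcal M^k$ are closed under composition, and the chain rule holds.*

*(c) Let $\alpha(z,v)=A(z)v$ be linear in $v$ and $\mathcal S^k$ on $O\times G_0$, where $k\ge0$. Suppose that for $0\le j\le k$ the maps $A(z):G_j\to Y_j$ are invertible, with inverses locally bounded in $z\in O\cap E_j$. Then $\iota(z,y)=A(z)^{-1}y$ is $\mathcal S^k$.*

*(d) Let $\Omega\subset E_1$ be open, and let $\Psi:\Omega\cap E_j\to Y_j$ be continuous for $1\le j\le k$. Suppose its directional derivatives in directions $h\in E_1$ exist in $Y_0$ and equal $\Gamma(z,\Psi(z))h$. Here $\Gamma$ is linear in $h$ and is $\mathcal S^{k-1}$ from $E^1\times Y^1\times E$ to $Y$ on $O\times E_0$, where $O\subset E_1\times Y_1$ is open and contains the graph of $\Psi$. Then $\Psi$ is $\mathcal M^k$.*

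*(e) If $E$ is a finite-dimensional constant scale and $\Psi$ is $\mathcal M^k$, then $\Psi:\Omega\to Y_{k-l}$ is $C^l$ for $0\le l\le k$.*

*Proof.* Each part is an induction on $k$.

(a) The case $k=1$ is part of the definition. For $k\ge2$ and $z,h\in E_2$, the integrand in (4) is continuous in $Y_1$. So the difference quotients converge in $Y_1$. Their limit $(d\Psi)^1$ is $\mathcal S^{k-2}$ by induction.

(b) The case $\mathcal S^0$ is clear. Let $\Psi_1$ and $\Psi_2$ be $\mathcal M^k$, and put $\delta_s=\Psi_1(z+sh)-\Psi_1(z)$. Then $\delta_s\to0$ on level 1, and $\delta_s/s\to d\Psi_1(z)h$ on level 0. Formula (4) for $\Psi_2$ shows that $\Psi_2\circ\Psi_1$ has directional derivative $d\Psi_2(\Psi_1^1(z))\,d\Psi_1(z)h$. This is $\mathcal S^{k-1}$ by (a) and induction. Continuity on each level is clear.

(c) We have
$$\iota(\tilde z,\tilde y)-\iota(z,y)=A(\tilde z)^{-1}\big[\tilde y-\alpha(\tilde z,\iota(z,y))\big].$$
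This gives continuity on levels $0,\dots,k$. For $k\ge1$ it also gives, on passing to the limit in difference quotients,
$$d\iota(z,y)(h,y_1)=\iota\big(z,\ y_1-d\alpha(z,\iota^1(z,y))(h,0)\big).$$
The induction hypothesis, applied to $\alpha$ and to $\alpha^1$, shows that $\iota$ and $\iota^1$ are $\mathcal S^{k-1}$. By (b), so is $d\iota$.

(d) By (b) it suffices to show that $\Psi^1$ is $\mathcal S^{k-1}$. For $k=1$ this is assumed. For $k\ge2$, formula (4) holds with integrand $\Gamma(z+sh,\Psi(z+sh))h$, which is continuous in $Y_1$ when $z,h\in E_2$. Thus $\Psi^1$ and $\Gamma^1$ satisfy the hypotheses with $k-1$ in place of $k$. So $\Psi^1$ is $\mathcal M^{k-1}$. It is also continuous on $\Omega$, hence $\mathcal S^{k-1}$.

(e) The case $l=0$ is part of the definition. For $l\ge1$, the partial derivatives of $\Psi$ are $\mathcal S^{k-1}$, hence $C^{l-1}$ into $Y_{k-l}$. ∎

In the next lemma, $E$ is a finite product of scales $(C^{r+j})_j$ and finite-dimensional constant scales. On constant factors the shift is the identity and the time derivative is zero. The spaces $B$ and $B'$ are arbitrary Banach spaces.

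**Lemma 6.** *If $f$ is $\mathcal S^k$ or $\mathcal M^k$ from $E\times B$ to $B'$, then*
$$\hat f(z,w)(t)=f(z_t,w(t))$$
*is of the same class from $E\times(C^j(\mathbb T;B))_j$ to $(C^j(\mathbb T;B'))_j$. For $1\le j\le k$ and $(z,w)$ on level $j$,*
$$\partial_t^j\hat f(z,w)=\partial_wf(z_t,w)\,w^{(j)}+f_j(z_t,w,\dots,w^{(j-1)}), \tag{5}$$
*where $f_j$ is continuous on its domain in $E_j\times B^j$.*

*Proof.* For $\mathcal S^0$, openness of the domain and continuity follow from compactness of $\mathbb T$ and continuity of $(t,z)\mapsto z_t$.

Let $f$ be $\mathcal M^k$. By induction $\widehat{df}$ is $\mathcal S^{k-1}$, and by (4) it is the directional derivative of $\hat f$. For $z\in E_1$, the curve $t\mapsto z_t$ is continuous in $E_1$ and differentiable in $E_0$. So (4) also gives
$$\partial_t\hat f(z,w)=\widehat{df}(z,w)(\dot z,\dot w).$$
The right side is continuous from level $j$ to $C^{j-1}$ for $1\le j\le k$. Hence $\hat f$ is continuous on level $j$, which proves the first claim.

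Put $f^{[0]}=f$ and
$$f^{[j]}(z,w_0,\dots,w_j)=df^{[j-1]}(z,w_0,\dots,w_{j-1})(\dot z,w_1,\dots,w_j).$$
For $1\le j\le k$, the map $f^{[j]}$ is $\mathcal S^{k-j}$ on $E^j\times B^{j+1}$, and $\partial_t^j\hat f=f^{[j]}(z_t,w,\dots,w^{(j)})$. It is affine in $w_j$, with linear part $\partial_{w_{j-1}}f^{[j-1]}$. By induction this linear part is $\partial_wf(z,w_0)$. This gives (5). ∎

The map $\operatorname{ev}$ is continuous on every level, and
$$d\operatorname{ev}(u,\sigma)(v,\rho)=\operatorname{ev}(v,\sigma)-\rho\operatorname{ev}(\dot u,\sigma).$$
Pointwise multiplication is $\mathcal S^l$ for every $l$ by Lemma 6. By induction, so is $\operatorname{ev}$. The same argument applies to $(\phi,\omega)\mapsto\phi(\omega\,\cdot)|_J$, so the data (3) satisfy $(H_k)$.

Lemmas 5 and 6 now give the following properties of $H$.

**(P1)** $H:\mathcal O\to C^0$ is continuous, and $H$ is $\mathcal M^k$ on $\mathcal O\cap(E_1\times C^1)$.

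**(P2)** The map $a:\mathcal O\to C^0(\mathbb T;L(B,\mathbb R^n))$ is continuous. Hence $A_j(z,u)v$ is jointly continuous in $(z,u,v)$, and $A_j(z,u)$ is norm-continuous in $u$ for fixed $z$. Moreover $H(z,\cdot)$ is $C^1$ on $C^0$, with derivative $A_0(z,u)$.

**(P3)** For $1\le j\le k$ and $(z,u)\in\mathcal O\cap(E_j\times C^j)$,
$$\partial_t^jH(z,u)=A_j(z,u)u^{(j)}+R_j(z,u),$$
where $R_j:\mathcal O\cap(E_j\times C^{j-1})\to C^0$ is continuous.

For (P3), insert $w=\operatorname{ev}(u,\sigma)$ in (5). The derivative $w^{(j)}$ equals $(1-\dot\sigma)^j\operatorname{ev}(u^{(j)},\sigma)$ plus terms that are continuous in $(u,\sigma)\in C^{j-1}\times C^j$.

The operators $A_j(z,u)$ are in general not norm-continuous in $z$, and $H$ is not differentiable in $z$ when $u$ is merely continuous. This is why the classical implicit function theorem does not apply.

**Lemma 7.** *Let $j\ge1$ and $\sigma\in C^j$. Suppose that $a(\cdot)w\in C^j$ and $\|a(\cdot)w\|_j\le c|w|$ for all $w\in B$. Then the operators $A_i=A_i[a,\sigma]$ satisfy*
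$$(A_0v)^{(i)}=A_iv^{(i)}+r_iv,\qquad\|r_iv\|_0\le c'\|v\|_{i-1}\qquad(1\le i\le j), \tag{6}$$
*where $c'$ is bounded in terms of $j$, $c$ and $\|\sigma\|_j$. If $A_0,\dots,A_j$ are invertible on $C^0$, then $A_0$ is invertible on $C^j$. Its inverse there is bounded in terms of $j$, $c'$ and the norms $\|A_i^{-1}\|$.*

*Proof.* Formula (6) follows from the product and chain rules. Let $Q=(1+\partial_t)^j$, an isomorphism $C^j\to C^0$. By (6) and the Arzelà–Ascoli theorem, $QA_0-A_jQ:C^j\to C^0$ is compact. So $A_0$ is Fredholm of index $0$ on $C^j$. It is injective, hence invertible. The bound follows inductively from
$$\|v^{(i)}\|_0\le\|A_i^{-1}\|\big(\|A_0v\|_i+c'\|v\|_{i-1}\big).\qquad∎$$

## 4. Solving for the derivative: proof of Theorem 1(A)

Let $\mathcal R\subset\mathcal O$ be the set of $k$-regular points. It is open and invariant. By Lemma 5(c) with $k=0$, the maps $(z,u,y)\mapsto A_j(z,u)^{-1}y$ are continuous on $\mathcal R\times C^0$ for $j\le k$.

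Fix $z_0=(x_0,\mu_0)\in Z$ and put $u_0=\dot x_0$. At this stage $u_0$ is only known to be continuous.

**Step 1: a continuous solution of $H(z,u)=0$.** Let $\gamma$ bound $\|A_j^{-1}\|$ near $(z_0,u_0)$ for $0\le j\le k$. By mollification, choose $\bar a\in C^\infty(\mathbb T;L(B,\mathbb R^n))$ uniformly close to $a(z_0,u_0)$. Put
$$\bar A_j(z)=A_j[\bar a,\sigma(z)].$$
Thus we freeze the coefficient but keep the true delays. As a result,
$$\|\bar A_j(z)-A_j(z,u)\|\le\|\bar a-a(z,u)\|_0\,(1+\|\sigma(z)\|_1)^j.$$
We can therefore choose $\bar a$, an open neighbourhood $\Omega_0$ of $z_0$, and a closed ball $\mathcal D\subset C^0$ of radius $\rho$ about $u_0$, such that $\Omega_0\times\mathcal D\subset\mathcal R$ and on this set
$$\|\bar A_j(z)-A_j(z,u)\|\le\frac1{4\gamma},\qquad\|\bar A_j(z)^{-1}\|\le2\gamma\qquad(0\le j\le k). \tag{7}$$
Shrink $\Omega_0$ so that $2\gamma\|H(z,u_0)\|_0<\rho/8$ and $\|\dot x-u_0\|_0<\rho/4$ on $\Omega_0$.

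By (P2) and (7), the map
$$\mathcal N_z(u)=u-\bar A_0(z)^{-1}H(z,u)$$
is a contraction of $\mathcal D$ into itself with constant $1/2$. Its fixed point $F(z)$ is the only zero of $H(z,\cdot)$ in $\mathcal D$, and $\|F(z)-u_0\|_0<\rho/4$. Also
$$\|F(\tilde z)-F(z)\|_0\le4\gamma\|H(\tilde z,F(z))\|_0,$$
so $F:\Omega_0\to C^0$ is continuous.

**Step 2: $F:\Omega_0\cap E_j\to C^j$ is continuous for $1\le j\le k$.** Fix $z\in\Omega_0\cap E_j$. By Lemma 7, $\bar A_0(z)$ is invertible on $C^j$. Start from a smooth $u_1\in\mathcal D$ and put $u_{l+1}=\mathcal N_z(u_l)$. These iterates lie in $C^j$ and converge to $F(z)$ in $C^0$.

Suppose they converge in $C^{i-1}$, where $1\le i\le j$. Differentiate the identity $\bar A_0(u_l-u_{l+1})=H(z,u_l)$ $i$ times. By (6) and (P3),
$$u_{l+1}^{(i)}=\big(I-\bar A_i^{-1}A_i(z,u_l)\big)u_l^{(i)}+\bar A_i^{-1}\big[r_i(u_l-u_{l+1})-R_i(z,u_l)\big].$$
The linear operators acting on $u_l^{(i)}$ have norm at most $1/2$ by (7), and they converge in norm by (P2). The last term converges in $C^0$. If $y$ is the fixed point of the limiting affine map, then
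$$\|u_{l+1}^{(i)}-y\|_0\le\tfrac12\|u_l^{(i)}-y\|_0+o(1).$$
So the iterates converge in $C^i$. By induction on $i$, $F(z)\in C^j$.

Now (P3) gives
$$F(z)^{(j)}=-A_j(z,F(z))^{-1}R_j(z,F(z)).$$
By induction on $j$, the right side is continuous in $z\in\Omega_0\cap E_j$.

**Step 3: $F$ is $\mathcal M^k$.** Let $z\in\Omega_0$ and $h\in E_1$. Put $u=F(z)\in C^1$ and $u_s=F(z+sh)$. Then
$$0=H(z+sh,u)+\mathcal A_s(u_s-u),\qquad\mathcal A_s=\int_0^1A_0\big(z+sh,u+\theta(u_s-u)\big)\,d\theta.$$
All operators in the integral have the same delays. So continuity of $a$ gives $\|\mathcal A_s-A_0(z+sh,u)\|\to0$. Since $u\in C^1$, (P1) gives $H(z+sh,u)/s\to dH(z,u)(h,0)$. Therefore, in $C^0$,
$$\frac{u_s-u}{s}\to\Gamma(z,u)h:=-A_0(z,u)^{-1}\,dH(z,u)(h,0). \tag{8}$$

The map $A_0(z,u)v=dH(z,u)(0,v)$ is $\mathcal S^{k-1}$ on the scale whose level $j$ is $(E_{j+1}\times C^{j+1})\times C^j$. Let $1\le j\le k-1$ and $(z,u)\in\mathcal R\cap(E_{j+1}\times C^{j+1})$. Regarding $w\in B$ as a constant function, we have
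$$a(z,u)(\cdot)w=d\hat f\big(z,\operatorname{ev}(u,\sigma(z))\big)(0,w).$$
Hence $\|a(z,u)(\cdot)w\|_j\le c|w|$, with $c$ locally uniform in $(z,u)$. By Lemma 7, $A_0(z,u)$ is invertible on $C^j$ with locally bounded inverse. For $j=0$ this holds by the definition of $\mathcal R$.

By Lemma 5(b) and (c), $\Gamma$ is $\mathcal S^{k-1}$. By Step 2 and Lemma 5(d), $F$ is $\mathcal M^k$.

**Step 4: gluing.** For $z\in\Omega_0$ we have $\|F(z)-\dot x\|_0<\rho/2$. Every other zero of $H(z,\cdot)$ lies outside $\mathcal D$, hence at distance more than $3\rho/4$ from $\dot x$. So $F(z)$ is the unique zero of $H(z,\cdot)$ nearest to $\dot x$.

This description is independent of $z_0$ and commutes with shifts. The local maps therefore define one equivariant $\mathcal M^k$ map $F$ on the union $\Omega$ of all shifts of all the sets $\Omega_0$. The description also shows that $H(z,\dot x)=0$ if and only if $\dot x=F(z)$. In that case $(z,\dot x)\in\mathcal R$, so $z\in Z$.

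For a solution, Step 2 and $\dot x=F(z)$ give successively $x\in C^2,\dots,C^{k+1}$. Formula (8) identifies the linearisation with $A_0D\Phi$.

Finally, $dF(z):E_0\to C^0$ is strongly continuous and locally bounded in $z\in\Omega$. The inclusion $E_1\subset E_0$ is compact. Hence $dF(z):E_1\to C^0$ is compact and depends norm-continuously on $z$. So $\Phi$ is $C^1$, and $L=\partial_t-d_xF$ is Fredholm of index $0$. The statement about $m=0$ follows from Lemma 6. ∎

## 5. The reduction: proof of Theorem 1(B) and (C)

Define
$$K_Nv=\sum_{|l|>N}\frac{\hat v_l}{il}e^{ilt}.$$
This operator is bounded from $C^j$ to $C^{j+1}$, has kernel $\mathcal T_N$, and satisfies $K_N\partial_t=I-P_N$. By the Cauchy–Schwarz inequality, its norm as an operator on $C^j$ is at most $\sqrt{2/N}$.

### The neighbourhood $W$

Replace $\mathcal K$ by the union of its shifts, which is still compact. Choose $\delta,\Lambda>0$ such that the $3\delta$-neighbourhood of $\mathcal K$ in $E_1$ lies in $\Omega$, and such that $\|F\|_1\le\Lambda$ and $\|d_xF\|_{C^0\to C^0}\le\Lambda$ on it.

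By compactness there is $c>0$ such that points of $\mathcal K$ at $E_1$-distance at least $\delta$ have $E_0$-distance at least $c$. Let $W$ be the open $\varepsilon$-neighbourhood of $\mathcal K$ in $E_1$, where $\varepsilon=\min(\delta/2,c/4)$.

Let $(x,\mu),(y,\mu)\in W$. If $\|x-y\|_1\le2\delta$, then the segment between them lies in the $3\delta$-neighbourhood and (4) applies. Otherwise $\|x-y\|_0\ge c/2$. In both cases
$$\|F(x,\mu)-F(y,\mu)\|_0\le\Lambda'\|x-y\|_0,\qquad\Lambda'=\Lambda\max(1,4/c). \tag{9}$$
Fix any $N$ with $\Lambda'\sqrt{2/N}\le1/2$.

**Lemma 8.** *Let $\tilde V$ be a finite-dimensional space with $\mathcal T_N\subset\tilde V\subset C^k$. Put $\Pi=\mathcal T_N\oplus K_N\tilde V$, so that $\dim\Pi=\dim\tilde V$. Then*
$$\tilde M=\{z\in W:\Phi(z)\in\tilde V\}$$
*is the image of a $C^k$ embedding $(p,\mu)\mapsto(X(p,\mu),\mu)$ of an open set $U\subset\Pi\times\mathbb R^\nu$ into $E_1$. The map $X:U\to C^{k+1-l}$ is $C^l$ for $0\le l\le k$, and $g=\Phi(X,\mu):U\to\tilde V$ is $C^k$. At each point of $\tilde M$,*
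$$T_z\tilde M=D\Phi(z)^{-1}(\tilde V),\qquad\operatorname{rg}L+\tilde V=C^0,\qquad\operatorname{rg}D_pg=\tilde V\cap\operatorname{rg}L,\qquad\ker D_pg\cong\ker L. \tag{10}$$

*Proof.* Define $\Theta:W\to E_1$ by
$$\Theta(z)=\big(x-K_NF(z),\,\mu\big)=\big(P_Nx+K_N\Phi(z),\,\mu\big). \tag{11}$$
This map is $C^1$, and it is injective by (9).

The operator $I-K_Nd_xF(z)$ is invertible on $C^0$, with inverse of norm at most $2$. Suppose $z\in W\cap E_{j+1}$ with $0\le j\le k-1$, and let $v=y+K_Nd_xF(z)v$ with $y\in C^{j+1}$. Then successively $v\in C^1,\dots,C^{j+1}$, and
$$\|v\|_{i+1}\le\|y\|_{i+1}+\mathrm{const}\,\|v\|_i\qquad(0\le i\le j),$$
with a locally uniform constant. So $I-K_Nd_xF(z)$ is invertible on $C^{j+1}$, with locally bounded inverse.

The case $j=0$ and the inverse function theorem show that $\Theta$ is a $C^1$ diffeomorphism onto an open subset of $E_1$. Put
$$U=\Theta(W)\cap(\Pi\times\mathbb R^\nu),\qquad(X(p,\mu),\mu)=\Theta^{-1}(p,\mu).$$
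By (11), $\Theta(z)\in\Pi\times\mathbb R^\nu$ if and only if $\Phi(z)\in\tilde V$. So $\Theta^{-1}|_U$ is a $C^1$ embedding with image $\tilde M$.

We have $X=p+K_NF(X,\mu)$ and $\Pi\subset C^{k+1}$. It follows that $X$ is continuous into $C^2,\dots,C^{k+1}$ in turn. Its derivative is
$$DX(p,\mu)(q,\lambda)=\big(I-K_Nd_xF(X,\mu)\big)^{-1}\big(q+K_Nd_\mu F(X,\mu)\lambda\big).$$
Use the target scale $Y_j=C^{j+1}$. By Lemma 5(b) and (c), the right side is an $\mathcal S^{k-1}$ function of $\mu$, $X\in Y^1$ and $(q,\lambda)$. By Lemma 5(d), $X$ is $\mathcal M^k$ into $Y$. Lemma 5(e) gives the stated smoothness of $X$. By Lemma 5(b) and (e), $g=\partial_tX-F(X,\mu)$ is $C^k$.

Differentiating (11) gives the formula for $T_z\tilde M$. In particular, $D_pX$ maps $\Pi$ isomorphically onto $L^{-1}(\tilde V)$. Since $D_pg=L\,D_pX$, the last two statements of (10) follow. Finally, given $v\in C^0$, solve $y-K_Nd_xF\,y=K_Nv$. Then $K_N(Ly-v)=0$, so $v\in\operatorname{rg}L+\mathcal T_N$. ∎

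**Proof of (B).** Take $\tilde V=\Pi=\mathcal T_N$ in Lemma 8. Every solution in $W$ lies in $\tilde M$. Formula (11) gives $P_NX=p$ and equivariance. The statement about kernels follows from the formula for $T_z\tilde M$. Explicitly,
$$g(p,\mu)=\dot p-P_NF(X(p,\mu),\mu).\qquad∎$$

**Remark (comparison with [15]).** For $m=0$, the equation defining $X$ is the one used in [15], and the two functions $g$ differ by a fixed linear isomorphism. The size of $U$ is also as in [15]. Suppose $\Lambda\sqrt{2/N}\le\varepsilon/2$, and let $(p,\mu)\in\mathcal T_N\times\mathbb R^\nu$ have distance less than $\varepsilon/2$ from $\mathcal K$. The iteration $x\mapsto p+K_NF(x,\mu)$ preserves the closed $C^1$-ball of radius $\varepsilon/2$ about $p$. By (9) it is Cauchy in $C^0$, and hence in $C^1$. So $(p,\mu)\in U$. If $x_0\in C^{1,1}$, then $P_Nx_0\to x_0$ in $C^1$. Thus for $\mathcal K=\{x_0\}$ and large $N$, the set $U$ contains a ball about $P_Nx_0$ of radius independent of $N$.

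**Proof of (C).** Put $r=2d+\nu$. We first find $v=(v_1,\dots,v_r)\in(C^k)^r$ such that
$$\operatorname{rg}L(z)+\operatorname{span}v=C^0 \tag{12}$$
for all $z\in Z_d$.

By (B), $Z$ is locally compact. The kernel dimension of a Fredholm operator is upper semicontinuous, so $Z_d$ is open in $Z$. Since $E_1$ is separable, $Z_d$ is a countable union of compact sets $\mathcal K_i$.

Let $G_i$ be the set of $v$ satisfying (12) on $\mathcal K_i$. It is open, because surjectivity is an open condition and $\mathcal K_i$ is compact. By Baire's theorem it suffices to prove that each $G_i$ is dense.

Given $v^0$, apply Lemma 8 to $\mathcal K_i$ with $\tilde V=\mathcal T_N+\operatorname{span}v^0$. Put $e=\dim\tilde V$. By (10), for $v\in\tilde V^r$ condition (12) is equivalent to
$$\operatorname{rg}D_pg+\operatorname{span}v=\tilde V. \tag{13}$$
Consider a zero of $g$ corresponding to a point of $\mathcal K_i$. There $D_pg$ has some corank $c\le d$. If $c=0$, then (13) holds nearby for every $v$.

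If $c\ge1$, choose $e-c$ rows and $e-c$ columns of $D_pg$ with nonzero minor. Near the given zero, the chosen components of $g$ vanish on a $C^2$ manifold of dimension $c+\nu$, which contains all nearby zeros of $g$. Consider the triples $(\zeta,\ell,v)$ in which:

* $\zeta$ lies in this manifold;
* $\ell$ is a unit covector on $\tilde V$ annihilating the chosen columns of $D_pg(\zeta)$;
* $\ell(v_1)=\dots=\ell(v_r)=0$.

Since $D_pg$ is $C^1$, these triples form a $C^1$ manifold of dimension
$$(c+\nu)+(c-1)+r(e-1)\le re-1.$$
Its projection to $\tilde V^r$ therefore has measure zero. This projection contains every $v$ for which (13) fails at a nearby zero.

Finitely many such neighbourhoods cover $\mathcal K_i$. So almost every $v\in\tilde V^r$ lies in $G_i$, and $v^0$ lies in the closure of $G_i$. This proves density, and hence (12).

Now put $V=\operatorname{span}v$ and
$$M=\{z\in\Omega:\ \Phi(z)\in V,\ \ \dim\ker L(z)\le d,\ \ \operatorname{rg}L(z)+V=C^0\}.$$
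The last two conditions are open, and the zeros of $\Phi$ in $M$ are exactly the points of $Z_d$.

Near any $z\in M$, apply Lemma 8 with $\mathcal K=\{z\}$ and $\tilde V=\mathcal T_N+V$. There $M$ is the image of $g^{-1}(V)$, and $g$ is transverse to $V$ by (10). So $M$ is a $C^k$ submanifold of dimension $\dim V+\nu$, and $\Phi|_M$ is $C^k$. Its tangent space is $D\Phi(z)^{-1}(V)$, which contains $\ker D\Phi(z)$. ∎

## 6. The criteria and their sharpness

**Proof of Proposition 2.** (a) By Hölder's inequality, $\theta_j\le\theta_0^{1-j/k}\theta_k^{j/k}<1$ for $0\le j\le k$. The numbers $\theta_j$ depend continuously on $(z,u)\in\mathcal O$. So the Neumann series gives uniformly bounded inverses nearby.

(b) Choose $l$ with $\|T_0^l\|<1$ and $\|T_k^l\|<1$. Since $m=1$, the power $T_j^l$ has the same form as $T_j$, with $\eta_1$ replaced by its $l$th iterate and $b_1$ by the product of $b_1$ along the orbit. Its norm equals the corresponding number $\theta_j$. So the argument for (a) applies to $I-T_j^l$. Finally,
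$$A_j^{-1}=(I+T_j+\dots+T_j^{l-1})(I-T_j^l)^{-1}.$$

(c) Near a constant solution, $\eta_1$ is a circle diffeomorphism with $\dot\eta_1$ close to $1$. So $Sv=v\circ\eta_1$ is an invertible isometry that commutes with constant matrices, and $A_j$ is norm-close to $I-b_1S$. Split $\mathbb R^n$ into the stable and unstable subspaces of $b_1$. On functions with values in these subspaces, the inverses of $I-b_1S$ are
$$\sum_{l\ge0}b_1^lS^l\qquad\text{and}\qquad-\sum_{l\ge1}b_1^{-l}S^{-l},$$
respectively. Both are bounded independently of $S$. ∎

**Proof of Theorem 3.** Let $\chi:\mathbb C\to[0,1/4]$ be smooth and supported near $1$, with $\chi(1)>0$. Let $\vartheta:\mathbb C\to[-1,1]$ be smooth and equal to $\arg$ near the support of $\chi$. Take
$$x=(\xi,y_1,y_2)\in\mathbb C\times\mathbb R^2,\qquad\mu=(\omega,\lambda,\kappa),$$
and abbreviate $u=\dot y_1+y_1$. Consider the system

$$\begin{aligned}
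\dot\xi&=i\omega\xi+(1-|\xi|^2)\xi,\\
u(t)&=2^{-k}\,u\big(t-2\pi+\operatorname{Im}\xi(t)\big)+(\operatorname{Im}\xi(t))^k,\\
\dot y_2(t)&=\chi(\xi(t))\,\big[u\big(t-2\pi-\vartheta(\xi(t))+\lambda\big)-\kappa\big].
\end{aligned}$$

It has the form (2) with $m=2$. It satisfies $(H_l)$ for all $l$, since it is built from smooth functions and evaluations.

*The solutions.* Near $(\xi,\omega)=(e^{it},1)$, the $2\pi$-periodic solutions of the first equation are $\xi=e^{i(t+s)}$ with $\omega=1$. After a time shift we may take $s=0$. The second equation becomes
$$u(t)=2^{-k}u(t+\sin t)+\sin^kt. \tag{14}$$
By contraction it has a unique continuous periodic solution $u_*$, and $u_*(0)=0$. This determines $y_1$.

The third equation becomes $\dot y_2=\chi(e^{it})(u_*(\lambda)-\kappa)$. It has a periodic solution exactly when
$$\kappa=u_*(\lambda),$$
and then $y_2$ is an arbitrary constant. Let $z_*$ be the solution with $s=y_2=\lambda=\kappa=0$.

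*The numbers $\theta_j$.* We have $\dot\eta_1=1+\cos t$, and $\dot\eta_2=0$ wherever $\chi(e^{it})\ne0$. Hence
$$\theta_0\le2^{-k}+\tfrac14<1,\qquad\theta_j=2^{j-k}\quad(j\ge1).$$
So Theorem 1 applies with $k-1$ in place of $k$. In particular $u_*\in C^{k-1}\subset C^1$.

*Surjectivity.* The linearisation is triangular. Writing $\delta\xi=e^{it}(\rho+i\varphi)$, its diagonal blocks are
$$\dot\rho+2\rho+i(\dot\varphi-\delta\omega),\qquad\delta u-2^{-k}\,\delta u\circ\eta_1,\qquad\partial_t\delta y_2+\chi(e^{it})\,\delta\kappa.$$
Each is onto. By Theorem 1(A) the linearisation has index $3$, so its kernel has dimension $3$.

*Failure of smoothness.* Suppose $u_*$ were $C^k$ near $0$. If its first nonzero Taylor term were $ct^j$ with $j<k$, then (14) would give $c=2^{j-k}c$, which is impossible. So $u_*(t)=ct^k+o(t^k)$ for some $c$. Now (14) gives $c=c+1$, a contradiction. Hence $u_*$ is not $C^k$ near $0$, and $x_*\notin C^{k+1}$.

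The solutions near $z_*$ form a $C^1$ manifold on which the linear functions $\operatorname{Im}\xi(0)$, $y_2(0)$ and $\lambda$ are coordinates. The same holds after projection by $P_N$ with $N\ge1$. If either set were a $C^k$ submanifold, the linear function $\kappa$ would be a $C^k$ function of these coordinates. But $\kappa=u_*(\lambda)$.

Finally, a $C^k$ map $g$ as in (B) would have $\dim\ker Dg=3$ at the zero corresponding to $z_*$, hence a surjective derivative there. Its zero set would then be a $C^k$ submanifold near that point, which we have just excluded. ∎

## 7. Proof of Theorem 4

At $y=0$ the delays are constant in time. So $\|A_j-A_0\|\to0$ as $(z,u)$ approaches the trivial solution, and $0$-regularity implies $k$-regularity.

Apply Theorem 1(B) at $(0,\omega_0,0)$, with $N\ge1$. Since $y=0$ is a solution for all nearby parameters, $X(0,\omega,\mu)=0$ and $g(0,\omega,\mu)=0$.

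At these solutions the linearisation in $y$ acts on the $l$th Fourier mode by $\Delta(il\omega,\mu)$. The invertible operator $A_0$ acts on that mode by an invertible matrix $\alpha_l(\omega,\mu)$ of class $C^{k-1}$. So $L$ preserves $\mathcal T_N$. By (10) and $P_NX=p$, the map $D_pX(0,\omega,\mu)$ is the identity of $\mathcal T_N$. Hence $D_pg(0,\omega,\mu)$ acts on the $l$th mode by $\alpha_l^{-1}\Delta(il\omega,\mu)$.

Put $L_0=D_pg(0,\omega_0,0)$ and $\zeta=\operatorname{Re}(ce^{it})$. The kernel of $L_0$ is two-dimensional and consists of the multiples of the shifts of $\zeta$. Let $\mathcal Q$ be its $L^2$-orthogonal complement in $\mathcal T_N$.

Since $i\omega_0$ is a simple root, $\Delta(i\omega_0,0)$ has a left null vector $c^*$ with
$$c^*\Delta_\lambda c=1,\qquad c^*\Delta_\mu c=-\lambda'(0).$$
The real-linear map $\ell:\mathcal T_N\to\mathbb C$ given by $\ell(p)=2c^*\alpha_1(\omega_0,0)\hat p_1$ is onto, and its kernel is $\operatorname{rg}L_0$.

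For $q\in\mathcal Q$ define
$$G(\beta,q,\omega,\mu)=\int_0^1D_pg\big(s\beta(\zeta+q),\omega,\mu\big)(\zeta+q)\,ds.$$
This map is $C^{k-1}$, vanishes at $(0,0,\omega_0,0)$, and satisfies $\beta G=g(\beta(\zeta+q),\omega,\mu)$.

At that point, $D_qG=L_0|_{\mathcal Q}$ is an isomorphism onto $\ker\ell$. Moreover
$$\ell\big(D_{(\omega,\mu)}G\,(\delta\omega,\delta\mu)\big)=i\,\delta\omega-\lambda'(0)\,\delta\mu.$$
This is an isomorphism $\mathbb R^2\to\mathbb C$, because $\operatorname{Re}\lambda'(0)\ne0$. The implicit function theorem gives a locally unique $C^{k-1}$ solution $(q,\omega,\mu)(\beta)$ of $G=0$. The required curve is given by
$$y(\beta)=X\big(\beta(\zeta+q(\beta)),\omega(\beta),\mu(\beta)\big).$$

For uniqueness, let $(y,\omega,\mu)$ be a nearby solution with $y\ne0$. Then $p=P_Ny$ is nonzero, because $y=X(p,\omega,\mu)$. After a time shift, $p=\beta\zeta+\tilde q$ with $\beta\ge0$ and $\tilde q\in\mathcal Q$. As $(p,\omega,\mu)\to(0,\omega_0,0)$,
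$$0=g(p,\omega,\mu)=L_0\tilde q+o(|p|).$$
Hence $\beta>0$ and $\tilde q=o(\beta)$. So $(\beta,\tilde q/\beta,\omega,\mu)$ is a zero of $G$ near $(0,0,\omega_0,0)$, and it lies on the curve. ∎
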